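# A short proof of cusp formation for the hyperbolic–parabolic chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Lee proved, by modulated self-similar analysis, that the one-dimensional hyperbolic–parabolic chemotaxis system forms a $C^{1/3}$ cusp at a single point. We give a short proof under weaker hypotheses. It consists of differentiating one linear $2\times2$ ODE along the fast characteristics twice with respect to the label. We also obtain a two-sided space-time estimate for the gradient, and $C^{2,1/3}$ regularity of the chemoattractant up to the blow-up time.

## 1. Introduction

Fix $\alpha>0$, $\beta\ge0$ and $\kappa>0$, and put
$$k=\frac2{1+\alpha},\qquad \theta=\frac{1-\alpha}{1+\alpha},\qquad b=\frac{\beta}{1+\alpha},\qquad \bar\phi=\Big(\frac{\alpha\kappa}2\Big)^{1/\alpha}.$$
With the time normalization of [9, Theorem 3.1], the system on $\mathbb R$ is
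$$
\begin{aligned}
q_t+k(uq_x+\alpha qu_x)&=0,\\
u_t+k(uu_x+\alpha qq_x)&=k(\phi_x-\beta u),\\
\phi_t&=k(\phi_{xx}-\phi+\rho),\qquad \rho=(\alpha q)^{1/\alpha}.
\end{aligned}\tag{1.1}
$$
The Riemann variables and characteristic speeds are
$$w=u+q+\tfrac\kappa2,\qquad z=u-q+\tfrac\kappa2,\qquad \lambda_\pm=k(u\pm\alpha q).$$

### Previous results

Lee [9] proved that data close to a rescaled self-similar Burgers profile, with minimal slope $-1/\epsilon$, form a single $C^{1/3}$ cusp in time $O(\epsilon)$. To my knowledge this is the only previous proof for (1.1). It follows the method of Buckmaster, Shkoller and Vicol [4]. It uses three modulation parameters, a weighted Sobolev theory, and a coupled bootstrap for four derivatives of $w,z$ and five of $\phi$, with separate estimates in three spatial regions. Self-similar analysis has also been used for other nonlocal problems [2, 6].

For purely hyperbolic systems, cusp formation can be proved in characteristic coordinates. See Lebaud [8], Neal, Shkoller and Vicol [11, 12], Anderson, Chaturvedi and Graham [1], and Chen, Hu and Shen [5]. We follow that general strategy. Those results do not cover (1.1), whose force is nonlocal and whose heat equation becomes singular in characteristic coordinates at the blow-up point.

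### The theorem

For $\epsilon>0$ and $\Lambda\ge1$ define
$$\mu(a)=\min\{1,a^2/\epsilon^3\},\qquad \omega(a)=(\epsilon^{3/2}+|a|)^{-2/3},\qquad I=\{|a|\le\epsilon^{3/2}/\Lambda\},$$
and let $v=1+\|\lambda_+(\cdot,0)\|_{L^\infty}$. We assume:

- **(H0)** $w_0-\kappa,\ z_0\in H^m$ and $\phi_0-\bar\phi\in H^{m+1}$, for an integer $m\ge4$.
- **(H1)** $q_0\ge1/\Lambda$ and $\|w_0\|_{L^\infty}+\|z_0\|_{C^2}+\|\phi_0\|_{C^3}\le\Lambda$.
- **(H2)** $w_0'(0)=-1/\epsilon$, $\ 1+\epsilon w_0'\ge\mu/\Lambda$ on $\mathbb R$, and $1/\Lambda\le\epsilon^4w_0'''\le\Lambda$ on $I$.
- **(H3)** $|w_0'|\le\Lambda(1+\omega)$ on $\mathbb R$, and $-w_0'(a)\ge\omega(a)/\Lambda$ for $|a|\le1+3v\epsilon$.

Throughout the proof of the theorem, $C$ and the constants in $O(\cdot)$, $\lesssim$ and the two-sided relation $\sim$ depend only on $\alpha,\beta,\kappa,\Lambda$.

**Theorem 1.** *There is $\epsilon_0(\alpha,\beta,\kappa,\Lambda)>0$ with the following property. If $\epsilon\le\epsilon_0$ and (H0)–(H3) hold, then (1.1) has a unique maximal solution, its lifespan $T^*$ is finite, and:*

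1. *$(q-\frac\kappa2,u)\in C([0,T^*);H^m)$ and $\phi-\bar\phi\in C([0,T^*);H^{m+1})\cap L^2_{\rm loc}([0,T^*);H^{m+2})$.*

2. *$T^*=\epsilon+O(\epsilon^2)$. For $t<T^*$, the slope $w_x(\cdot,t)$ has a unique global minimum point $\xi(t)$. The curve $\xi$ is $C^1$, with $\xi(0)=0$ and $w_{xxx}(\xi(t),t)>0$. The limit $x^*=\xi(T^*):=\lim_{t\uparrow T^*}\xi(t)$ exists, and $|x^*|\le2v\epsilon$.*

3. *$-w_x(\xi(t),t)\sim\|w_x(\cdot,t)\|_{L^\infty}\sim(T^*-t)^{-1}$. Both $q_x(\xi(t),t)$ and $u_x(\xi(t),t)$ tend to $-\infty$ as $t\uparrow T^*$.*

4. *$w$ extends continuously to $\mathbb R\times[0,T^*]$. Away from $(x^*,T^*)$, the derivative $w_x$ exists, is continuous, and satisfies*
$$
\begin{aligned}
-w_x(x,t)&\sim\frac1{T^*-t+|x-\xi(t)|^{2/3}} &&\text{if }|x-\xi(t)|\le1,\\
|w_x(x,t)|&\lesssim1 &&\text{if }|x-\xi(t)|\ge1.
\end{aligned}\tag{1.2}
$$
*In particular, $-w_x(x,T^*)\sim|x-x^*|^{-2/3}$ for $0<|x-x^*|\le1$.*

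5. *$z\in C([0,T^*];C^1)$ and $\phi\in C([0,T^*];C^2)$. Uniformly for $t\in[0,T^*]$,*
$$\|w\|_{C^{1/3}}+\|z\|_{C^1}+\|\phi\|_{C^2}\lesssim1,\qquad \|z\|_{C^{1,1/3}}+\|\phi\|_{C^{2,1/3}}\lesssim\epsilon^{-1}.$$

Section 4 deduces Lee's theorem from Theorem 1 and explains two slips in its printed statement.

### What is new

The main contribution is the proof. It uses no self-similar variables, modulation equations or weighted spaces. Its only bootstrap is an elementary one for the amplitudes of $w$ and $z$. Two observations handle the parabolic coupling.

- The derivative $\phi_{xt}$ stays bounded up to blow-up. This follows by writing Duhamel's formula in characteristic labels (Step 3).
- Along a characteristic, $k\phi_{xx}$ is the time derivative of $\phi$ plus lower-order terms. Hence no bound on $\phi_{xxxx}$ is needed (Step 4).

The statement is also stronger than in [9]. We do not assume closeness to the Burgers profile, weighted decay, or quantitative bounds on fourth derivatives. We obtain $T^*=\epsilon+O(\epsilon^2)$ and the Hölder bounds for $z_x$ and $\phi_{xx}$.

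Step 1 borrows two devices and proves both. Bounding $\phi_{xx}$ through $\phi_t$ and conservation of mass is due to Lee [9]. The integrating factor for $z_x$ is due to Lax [7]; see [13] for a version with damping.

## 2. Preliminaries

Let $D_\pm=\partial_t+\lambda_\pm\partial_x$. Then
$$\lambda_+=w+\theta z-\tfrac{k\kappa}2,\qquad \lambda_-=z+\theta w-\tfrac{k\kappa}2,$$
and the first two equations of (1.1) are equivalent to
$$D_+w=D_-z=F:=k(\phi_x-\beta u).\tag{2.1}$$
Note that $F_x=k\phi_{xx}-b(w_x+z_x)$.

Put $\ell=-k^{-1}\log\rho$. Conservation of mass, $\rho_t+k(\rho u)_x=0$, gives $\ell_t+ku\ell_x=u_x$. Also $k\alpha q\ell_x=-q_x$. Together with the equation for $\phi$, this gives
$$z_x=D_+\ell,\qquad w_x=D_-\ell,\qquad k\phi_{xx}=D_+\phi-\lambda_+\phi_x+k(\phi-\rho).\tag{2.2}$$

Let $G_t(x)=e^{-kt}(4\pi kt)^{-1/2}e^{-x^2/(4kt)}$, so that $\|G_t\|_{L^1}\le1$ and $\|\partial_xG_t\|_{L^1}\lesssim t^{-1/2}$. Duhamel's formula for $\phi$ and for $\phi_t$ reads
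$$\phi(t)=G_t*\phi_0+k\int_0^tG_{t-s}*\rho(s)\,ds,\tag{2.3}$$
$$\phi_t(t)=kG_t*(\phi_0''-\phi_0+\rho_0)-k^2\int_0^t\partial_xG_{t-s}*(\rho u)(s)\,ds.\tag{2.4}$$

**Lemma 2 (local theory).** *Assume (H0) and $\inf q_0>0$. There is a unique maximal solution with the regularity in Theorem 1(1) and with $1/q$ bounded on compact time intervals. If $T^*<\infty$, then one of $w,z,1/q,w_x,z_x$ is unbounded on $\mathbb R\times[0,T^*)$.*

*Proof.* By (2.3), the affine map $\rho-\bar\phi\mapsto\phi_x$ has Lipschitz constant $C\sqrt t$ on $C([0,t];H^n)$ for $0\le n\le m$. Thus $F$ is a term of order zero, and the usual iteration [10, Ch. 2] applies to (2.1).

Specifically, compute $\lambda_\pm$ and $F$ from one iterate, and solve two linear transport equations for the next. For $f_t+\lambda f_x=F$ we have the standard commutator estimate (see [3, Ch. 3] or [10, Ch. 2])
$$\|f(t)\|_{H^m}\le\|f(0)\|_{H^m}+C_m\int_0^t\big(\|\lambda_x\|_{L^\infty}\|f\|_{H^m}+\|f_x\|_{L^\infty}\|\lambda_x\|_{H^{m-1}}+\|F\|_{H^m}\big)ds.\tag{2.5}$$
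Moser's inequality bounds $\|\rho-\bar\phi\|_{H^m}$ by a multiple of $\|q-\frac\kappa2\|_{H^m}$ while $q$ and $1/q$ are bounded.

Hence the iterates stay bounded in $H^m$ for a time depending only on the norms in (H0) and on $\inf q_0$. Their time derivatives are bounded, so $q\ge\frac12\inf q_0$ after shortening this time. The $L^2$ estimate for differences gives contraction in $C_tL^2$, and uniqueness. Linear transport theory gives continuity in $H^m$, and the heat energy estimate gives the regularity of $\phi$.

If the five listed quantities are bounded, (2.5) is a linear Gronwall inequality for $\sup_{s\le t}\|(w-\kappa,z)(s)\|_{H^m}$. This norm then stays bounded, and so does $\|\phi-\bar\phi\|_{H^{m+1}}$ by (2.3). So the solution continues. ∎

The criterion does not depend on $m$, so all Sobolev regularity of the data persists until $T^*$. Since $m\ge4$, we have $w,z\in C_tC^3$ and $\phi\in C_tC^4$ before $T^*$. This justifies the differentiations below.

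## 3. Proof of Theorem 1

Part (1) is Lemma 2. We take $\epsilon$ small and work at first on $0\le t<\min\{T^*,2\epsilon\}$. By (H3), $|w_0'|\lesssim\epsilon^{-1}$.

Let $X(a,t)$ be the flow of $\lambda_+$, with $X(a,0)=a$. In formulas in the variables $(a,t)$, functions of $(x,t)$ are evaluated at $(X(a,t),t)$. A dot denotes the time derivative at fixed $a$, which is $D_+$. A prime denotes $\partial_a$. Set
$$J=X'>0,\qquad P=w'=Jw_x.$$

For Burgers' equation one has $J=1+tw_0'$ and $P=w_0'$. We show that these formulas remain approximately true, also after two differentiations in $a$.

### Step 1. The bounded quantities

We claim that
$$|w|+|z|+q^{-1}+|\phi|+|\phi_x|+|\phi_t|+|\phi_{xx}|+|z_x|\lesssim1,\qquad|\lambda_+|\le v.\tag{3.1}$$

As long as $|w|,|z|\le\Lambda+1$ and $q\ge1/(2\Lambda)$, formula (2.3) bounds $\phi$, $\phi_x$ and hence $F$. The $\lambda_-$-characteristic through $(X(a,t),t)$ starts at $a+O(\epsilon)$, and $|z_0'|\le\Lambda$. So (2.1) gives
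$$(w,z)(X(a,t),t)=(w_0,z_0)(a)+O(\epsilon).$$
This strictly improves the assumed bounds, which therefore persist. It also gives $|\lambda_+|\le v$. Now (2.4) bounds $\phi_t$, and the equation for $\phi$ bounds $\phi_{xx}$.

To bound $z_x$, differentiate (2.1):
$$D_-z_x=-(\theta z_x+b)w_x+k\phi_{xx}-z_x^2-bz_x.$$
Since $w_x=D_-\ell$, an integrating factor removes the term containing $w_x$:
$$S:=e^{\theta\ell}z_x+b\int_0^\ell e^{\theta s}ds,\qquad D_-S=e^{\theta\ell}(k\phi_{xx}-z_x^2-bz_x).\tag{3.2}$$
Thus $|D_-S|\lesssim1+S^2$ and $|S(\cdot,0)|\lesssim1$. As $t\le2\epsilon$, we get $|S|\lesssim1$. This proves (3.1).

### Step 2. A linear ODE, and blow-up

Differentiating $\dot X=\lambda_+$ and $\dot w=F$ in $a$ gives
$$\dot J=P+\theta z_xJ,\qquad \dot P=(k\phi_{xx}-bz_x)J-bP.\tag{3.3}$$
For $V=(J,\epsilon P)^{\mathsf T}$ this reads $\dot V=LV$, where
$$L=\epsilon^{-1}E+K,\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}\theta z_x&0\\ \epsilon(k\phi_{xx}-bz_x)&-b\end{pmatrix}=O(1).$$

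If $\dot Y=LY+f$, Gronwall's inequality gives $|Y|\lesssim|Y(0)|+\epsilon\sup|f|$. Duhamel's formula for $e^{tE/\epsilon}=\mathrm{Id}+tE/\epsilon$ then gives
$$Y(t)=(\mathrm{Id}+tE/\epsilon)Y(0)+O\big(\epsilon|Y(0)|+\epsilon\sup|f|\big).\tag{3.4}$$
Apply this to $V$, with $V(0)=(1,\epsilon w_0')^{\mathsf T}=O(1)$, and then integrate $\dot P+bP=O(1)$. We obtain
$$J=1+tw_0'+O(\epsilon),\qquad P=e^{-bt}w_0'+O(\epsilon).\tag{3.5}$$
In particular $J\lesssim1$, $|P|\lesssim\epsilon^{-1}$ and $P=w_0'+O(1)$.

Since $0<J(0,t)=1-t/\epsilon+O(\epsilon)$, we have $T^*\le\epsilon+C\epsilon^2<2\epsilon$. So all the estimates hold on $[0,T^*)$. As functions of $(a,t)$, the quantities $X,w,J,P$ have bounded time derivatives. They therefore extend continuously to $t=T^*$, where $X'=J$ and $w'=P$ still hold.

For $t\le\epsilon$, the number $1+tw_0'$ is a convex combination of $1$ and $1+\epsilon w_0'$. For $\epsilon\le t\le T^*$, it equals $1+\epsilon w_0'+O(\epsilon)$. Hence (H2) gives
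$$J(a,t)\ge\mu(a)/\Lambda-C\epsilon.\qquad\text{In particular, }J\sim1\text{ for }a\notin I.\tag{3.6}$$

By Lemma 2 and (3.1), $w_x=P/J$ is unbounded, so $\inf J=0$. By (3.6) and compactness, $J$ has a zero, necessarily at time $T^*$:
$$J(a^*,T^*)=0,\qquad|a^*|\lesssim\epsilon^2.\tag{3.7}$$
Finally, $w_0'\ge-1/\epsilon$ gives $0=J(a^*,T^*)\ge1-T^*/\epsilon-C\epsilon$. Thus $T^*=\epsilon+O(\epsilon^2)$.

### Step 3. One more derivative of $z$ and $\phi$

We claim that, pointwise,
$$|\phi_{xt}|\lesssim\epsilon^{-1},\qquad|\phi_{xxx}|+|z_{xx}|\lesssim\epsilon^{-1}+|w_x|.\tag{3.8}$$

*The bounds for $\phi$.* Differentiate (2.4) in $x$, placing the derivative on $\rho u$, and substitute $y=X(a,s)$ in the convolution. The initial term is $O(\epsilon^{-1})$, and $J|(\rho u)_x|\lesssim|P|+J\lesssim\epsilon^{-1}$. Hence
$$|\phi_{xt}(x,t)|\lesssim\epsilon^{-1}+\epsilon^{-1}\int_{\mathbb R}\int_0^t\big|\partial_xG_\tau\big(x-X(a,t-\tau)\big)\big|\,d\tau\,da.$$
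Put $d=x-X(a,t)$. The argument of $\partial_xG_\tau$ differs from $d$ by at most $v\tau$, so its square is at least $d^2/2-v^2\tau^2$. Since $k\le2$ and $\tau\le1$, the inner integral is at most
$$Ce^{-d^2/32}\int_0^1(|d|+\tau)\,\tau^{-3/2}e^{-d^2/(32\tau)}\,d\tau\lesssim e^{-d^2/32}.$$
For the term containing $|d|$ we used the substitution $\tau=d^2\sigma$; this is the classical bound for a double-layer heat potential. Since $|d-(x-a)|\le vt\le1$, the integral over $a$ is $O(1)$.

This bounds $\phi_{xt}$. The bound for $\phi_{xxx}$ follows from
$$\phi_{xxx}=k^{-1}\phi_{xt}+\phi_x-\rho_x.\tag{3.9}$$

*The bound for $z$.* First, $w_x\le C/\epsilon$. Indeed, where $P>0$, (3.5) gives $w_0'\ge-C\epsilon$ and hence $J\ge\frac12$. Therefore
$$|w_x|\le2C/\epsilon-w_x=2C/\epsilon-D_-\ell.$$
Since $\ell$ is bounded,
$$\int_0^{T^*}|w_x|\,dt\lesssim1\quad\text{along every }\lambda_-\text{-characteristic}.\tag{3.10}$$

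By (3.2), $S_x=e^{\theta\ell}z_{xx}+O(1+|w_x|)$. In particular $|S_x(\cdot,0)|\lesssim\epsilon^{-1}$. Differentiating the equation in (3.2) and using the bound for $\phi_{xxx}$ gives
$$|D_-S_x|\lesssim(1+|w_x|)|S_x|+\epsilon^{-1}+|w_x|.$$
By (3.10) and Gronwall's inequality, $|S_x|\lesssim\epsilon^{-1}$. This proves (3.8).

### Step 4. Differentiating the ODE twice

We claim that, for $a\in I$ and $t<T^*$,
$$J''=tw_0'''+O(\epsilon^{-5/2}),\qquad P''=w_0'''+O(\epsilon^{-7/2}).\tag{3.11}$$

By (H2), $w_0''(0)=0$, so $|w_0''|\lesssim\epsilon^{-5/2}$ on $I$. By (3.8),
$$|(z_x)'|+|(\phi_{xx})'|=J(|z_{xx}|+|\phi_{xxx}|)\lesssim\epsilon^{-1}J+|P|\lesssim\epsilon^{-1}.\tag{3.12}$$
Thus $|K'|\lesssim\epsilon^{-1}$. Applying (3.4) to $\dot V'=LV'+K'V$ gives $|V'|\lesssim\epsilon^{-3/2}$.

Let $U=(w,z,\phi,\phi_x)$, so that $U'=(P,Jz_x,J\phi_x,J\phi_{xx})$. The bounds for $V$ and $V'$, together with (3.12), give
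$$|U'|\lesssim\epsilon^{-1},\qquad|U''|\lesssim\epsilon^{-5/2}.$$

We do not need to estimate $K''$. By (2.2), $K=\dot A+B$, where
$$A=\begin{pmatrix}\theta\ell&0\\ \epsilon(\phi-b\ell)&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\ \epsilon\big(k(\phi-\rho)-\lambda_+\phi_x\big)&-b\end{pmatrix}.$$
These matrices are smooth functions of $U$ on $\{w>z\}$, and $U$ stays in a fixed compact subset of that region. The chain rule gives
$$|A''|+|B''|\lesssim|U''|+|U'|^2\lesssim\epsilon^{-5/2}.$$

Now
$$\dot V''=LV''+2K'V'+(\dot A''+B'')V.$$
Setting $Y=V''-A''V$ cancels the term $\dot A''V$:
$$\dot Y=LY+(LA''-A''L+B'')V+2K'V'=LY+O(\epsilon^{-7/2}).$$
Initially, $Y(0)=(0,\epsilon w_0''')^{\mathsf T}+O(\epsilon^{-5/2})$, which is $O(\epsilon^{-3})$. So (3.4) gives
$$V''=Y+A''V=(tw_0''',\epsilon w_0''')^{\mathsf T}+O(\epsilon^{-5/2}).$$
This is (3.11). The remaining steps use only calculus.

### Step 5. The cusp

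By (3.11) and (H2), $J''\sim\epsilon^{-3}$ on $I$ for $\epsilon/2\le t<T^*$. Passing to the limit, $J(\cdot,T^*)$ belongs to $C^{1,1}(I)$ and satisfies the same bounds almost everywhere. It is nonnegative and vanishes at the interior point $a^*$. Hence
$$J(a,T^*)\sim\epsilon^{-3}(a-a^*)^2\qquad(a\in I).$$

By (H3) and (3.5),
$$-P\sim\omega(a)\qquad(|a|\le1+3v\epsilon).\tag{3.13}$$
In particular, (3.3) gives $-\dot J\sim\epsilon^{-1}$ on $I$.

Write $\tau=T^*-t$ and $d=|a-a^*|$. Integrate backward from $T^*$ when $a\in I$, and use (3.6) and (3.7) when $a\notin I$. This gives
$$J(a,t)\sim\tau/\epsilon+\mu(d)\qquad(a\in\mathbb R,\ 0\le t\le T^*).\tag{3.14}$$

So $J$ vanishes only at $(a^*,T^*)$. Since also $|X-a|\le vt$, the map $(a,t)\mapsto(X,t)$ is a proper continuous bijection of $\mathbb R\times[0,T^*]$, hence a homeomorphism. Therefore $w$ is continuous in $(x,t)$ up to $T^*$. Its derivative $w_x=P/J$ exists and is continuous except at $(x^*,T^*)$, where $x^*:=X(a^*,T^*)$.

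Let $r=|X(a,t)-X(a^*,t)|$. Integrating (3.14) in $a$ gives $r\sim dJ$. Also $\omega(a)\sim\omega(d)$, by (3.7). We claim that
$$J/\omega(a)\sim\tau+r^{2/3}.$$

- If $d\ge\epsilon^{3/2}$, then $J\sim1$, $r\sim d$ and $\tau\lesssim d^{2/3}$. Both sides are comparable to $d^{2/3}$.
- If $d\le\epsilon^{3/2}$, put $h=d/\epsilon$. Then $J/\omega(a)\sim\tau+h^2$ and $r\sim h(\tau+h^2)$. Thus $h^2\lesssim r^{2/3}\lesssim\tau+h^2$, which gives the claim.

Combining the claim with (3.13) gives the first estimate below. The second follows from (H3), (3.5) and (3.6).
$$-w_x\sim\frac1{\tau+r^{2/3}}\quad(|a|\le1+3v\epsilon),\qquad|w_x|\lesssim1\quad(|a|\ge\tfrac12).\tag{3.15}$$

### Step 6. The curve of steepest slope

Fix $t<T^*$, and let $p(a)=P/J=w_x(X(a,t),t)$. By (3.5), the positive number $\sigma=-1/p(0)$ equals $\epsilon-t+O(\epsilon^2)$. For $a$ outside the interior of $I$, (H2) therefore gives
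$$J+\sigma P=1+\epsilon w_0'(a)+O(\epsilon)>0.$$
This says that $p(a)>p(0)$. So $p$ attains its global minimum, and only in the interior of $I$.

On $I$, (3.5) and (3.11) give
$$
\begin{aligned}
(J^2p')'=P''J-PJ''&=w_0'''(1+tw_0')-tw_0'w_0'''+O(\epsilon^{-7/2})\\
&=w_0'''+O(\epsilon^{-7/2})>0.
\end{aligned}
$$
Hence $p$ has exactly one critical point $a(t)$ in $I$, and $p''>0$ there. By the implicit function theorem, $a(t)$ is $C^1$. Thus $\xi(t)=X(a(t),t)$ is the unique minimum point of $w_x(\cdot,t)$, with $w_{xxx}(\xi(t),t)>0$ and $\xi(0)=0$.

Since $p(a(t))\le p(a^*)$, (3.15) implies
$$|\xi(t)-X(a^*,t)|\lesssim\tau^{3/2}.$$
Consequently $\xi(t)\to x^*$, and $r$ may be replaced by $|X(a,t)-\xi(t)|$ in (3.15). Moreover,
$$|\xi(t)|\le\epsilon^{3/2}+vT^*\le2v\epsilon,\qquad|X(a,t)-\xi(t)-a|\le\epsilon^{3/2}+2vT^*\le3v\epsilon.$$
The first inequality completes part (2). The second turns (3.15) into (1.2), which completes part (4).

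Part (3) follows from (1.2), the bound on $z_x$, and the identities $2q_x=w_x-z_x$ and $2u_x=w_x+z_x$.

### Step 7. Regularity up to $T^*$

By (1.2), $|w_x|\lesssim1+|x-\xi(t)|^{-2/3}$. So for $0\le x_2-x_1\le1$,
$$\int_{x_1}^{x_2}|w_x|\,dx\lesssim(x_2-x_1)^{1/3}.$$
With (3.1) and (3.8), this gives all the bounds in part (5) for $t<T^*$.

Since $z_t=F-\lambda_-z_x$ and $\phi_t$ are bounded, $z$ and $\phi$ converge uniformly as $t\uparrow T^*$. By interpolation with the Hölder bounds, they converge in $C^1$ and $C^2$ respectively. All the bounds pass to $t=T^*$. This proves Theorem 1. ∎

## 4. Lee's theorem

Let $\overline W$ be the self-similar Burgers profile, defined by $\overline W+\overline W^3=-y$. Then $\overline W'=-(1+3\overline W^2)^{-1}$. Hence, with absolute constants,
$$-\overline W'\sim(1+y^2)^{-1/3},\qquad1+\overline W'\sim\min\{1,y^2\},\qquad\overline W'''(0)=6.\tag{4.1}$$

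Put $W_0(y)=\epsilon^{-1/2}(w_0(\epsilon^{3/2}y)-\kappa)$. In [9, Theorem 3.1] our $\kappa$ is called $\kappa_0$, a parameter $M=M(\alpha,\beta,\kappa)$ is taken large, and $\epsilon$ is then taken small. The hypotheses there include (H0) with $m\ge5$, and the following:

- **(L1)** $\kappa\ge5(1+\alpha)/\alpha$, $\ \|w_0-\kappa\|_{L^\infty}\le\kappa/8$, and $\|z_0\|_{C^4}+\|\phi_0-\bar\phi\|_{C^5}\le1$.
- **(L2)** $W_0'(0)=-1$, $\ W_0''(0)=0$, and $|W_0'''-\overline W'''|\le\epsilon^{1/5}/M$ for $|y|\le1/M$.
- **(L3)** $|W_0'-\overline W'|\le\frac13\epsilon^{1/5}(1+y^2)^{-1/3}$ for $1/M\le|y|\le\epsilon^{-3/2}(1+\frac54M\epsilon)$.
- **(L4)** $|W_0'|\le\frac12(1+y^2)^{-1/3}$ for $|y|\ge\epsilon^{-3/2}$.

We need none of the other hypotheses of [9].

**Corollary 3 (Lee's theorem).** *Assume (H0) and (L1)–(L4), with $M$ sufficiently large and then $\epsilon$ sufficiently small. Then all conclusions of Theorem 1 hold. In particular, $T^*\le\frac32\epsilon$ and $|x^*|\le6M\epsilon$. The curve $\xi$ is the modulation curve of [9].*

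*Proof.* By (L1), $q_0\ge\frac12(\frac78\kappa-1)\ge1$, so (H1) holds for large $\Lambda$. Also $v\le2+\frac{17}8\kappa\le3\kappa$. For $M\ge8\kappa$ we therefore have $3v\le\frac54M$ and $2v\le6M$.

For $M$ large, (L2) gives $5\le W_0'''\le7$ on $|y|\le1/M$. Hence $\frac52y^2\le1+W_0'\le\frac72y^2$ there. In the region of (L3), the first two relations in (4.1) pass to $W_0$ once $\epsilon^{1/5}M^2$ is small. In the region of (L4), we have $1+W_0'\ge\frac12$ as well as the stated upper bound on $|W_0'|$.

For $a=\epsilon^{3/2}y$ we have
$$\epsilon w_0'(a)=W_0'(y),\qquad\epsilon^4w_0'''(a)=W_0'''(y),\qquad\epsilon\,\omega(a)\sim(1+y^2)^{-1/3}.$$
So (H2) and (H3) hold with some $\Lambda=\Lambda(\alpha,\kappa,M)\ge M$, and Theorem 1 applies.

The modulation curve of [9] is a continuous curve of zeros of $w_{xx}$ starting at $x=0$. Our $\xi$ is such a curve, and $w_{xxx}>0$ along it. By local uniqueness in the implicit function theorem, the two curves coincide. ∎

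**Two remarks on the printed statement in [9].**

*(a)* Its part (1) is written with $L^2((0,T^*);H^{m+2})$. This must be read locally on $[0,T^*)$, as in Theorem 1. Indeed, (3.8), (3.9) and part (3) give
$$\|\phi_{xxx}(t)\|_{L^\infty}\ge \frac{1}{C(T^*-t)}-\frac C\epsilon,$$
so $\|\phi-\bar\phi\|_{H^{m+2}}$ is not square integrable up to $T^*$.

*(b)* Its hypotheses also include $W_0'''(0)=6$, $|W_0''|\le1$ and $|W_0''''|\le1$. These numerical constants need adjusting, because the first and third conditions, with $W_0''(0)=0$, force $W_0''(1)\ge\frac{11}2$. Corollary 3 uses neither global bound, so it holds however those constants are adjusted.

**Example.** The hypotheses of Theorem 1 are not vacuous. Let $\kappa\ge2$, and take $\chi\in C_c^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. Set
$$w_0(x)=\kappa+\chi(x)\,\epsilon^{1/2}\,\overline W(\epsilon^{-3/2}x),\qquad z_0=0,\qquad\phi_0=\bar\phi.$$
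Since $|\overline W(y)|\le|y|^{1/3}$, we have $q_0\ge\frac14$. By (4.1), (H0)–(H3) hold for every $m$ and all small $\epsilon$, with $\Lambda$ independent of $\epsilon$. This also gives the existence statement [9, Theorem 1.1].
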